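\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\oH{\overline{\mathcal{H}}}
\def\oM{\overline{\mathcal{M}}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Aut{{\rm Aut}}
\def\Cl{{\rm Cl}}
\def\inv{{\rm inv}}
\def\Vol{{\rm Vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Spin volumes of minimal strata \\ and one-cylinder surfaces}
\author{Claude}
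\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bud, Politopoulos and Velstra for the difference between the Masur--Veech volumes of the even and odd parts of the minimal stratum. We count square-tiled surfaces with their spin sign, after slightly unbalancing the lengths of the two boundaries of each horizontal cylinder. The perturbed count is a coefficient of a power of the volume series. Its terms with more than one cylinder cancel, and its one-cylinder term is a Bernoulli number. Apart from the known comparison between volumes and intersection numbers, the argument is elementary.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Setting and motivation}
For $g\geq1$, the minimal stratum $\cH_{g,1}(2g-1)$ is the moduli space of triples $X=(C,p,\omega)$, where $C$ is a smooth curve of genus $g$ and $\omega$ is an abelian differential with divisor $(2g-2)p$. Equivalently, $X$ is a translation surface with one cone point, of angle $2\pi(2g-1)$. The Masur--Veech volumes of the minimal strata are the initial values of the volume recursion of Chen, M\"oller, Sauvaget and Zagier \cite{CMSZ}. Sauvaget \cite{Sau} found a closed formula for the total volume, and Bud, Politopoulos and Velstra \cite{BPV} prove its counterpart for the volume weighted by spin parity. In this paper we derive the latter formula from a direct count of flat surfaces. We first state the three standard facts on which the count rests.

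\subsection*{Spin parity}
The spin sign of $X$ is $\eps(X)=(-1)^{h^0(C,\,\cO((g-1)p))}$. It is locally constant, and splits the stratum into $\cH_{g,1}(2g-1)^+$ and $\cH_{g,1}(2g-1)^-$. We use its topological description, see \cite{Joh} and \cite[Section 1.2]{EOP}. There is a function $q\colon H_1(C,\FF_2)\to\FF_2$ with $q(\alpha+\beta)=q(\alpha)+q(\beta)+\alpha\cdot\beta$, whose value on a smooth simple closed curve avoiding $p$ is one plus the winding number of the curve, and
\begin{equation}\label{eq:arf}
\sum_{\alpha\in H_1(C,\FF_2)}(-1)^{q(\alpha)}=2^g\,\eps(X).
\end{equation}

\subsection*{Volumes}
A surface is \emph{square-tiled} if its periods lie in $\ZZ\oplus i\ZZ$. For a connected component $K$ of the minimal stratum, the Masur--Veech volume is
\begin{equation}\label{eq:lattice}
\Vol(K)=4g\lim_{N\to\infty}N^{-2g}\,\#\{X\in K\text{ square-tiled},\ {\rm Area}(X)\leq N\},
\end{equation}
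where $X$ is counted with weight $1/|\Aut(X)|$, see \cite{EO,Zor}.

\subsection*{Intersection theory}
Let $\PP\overline K$ be the closure of $\PP K$ in the projectivized Hodge bundle over $\oM_{g,1}$, and let $\xi=c_1(\cO(1))$. Then
\begin{equation}\label{eq:comparison}
\Vol(K)=\frac{2(2\pi i)^{2g}}{(2g-1)!}\int_{\PP\overline K}\xi^{2g-1}.
\end{equation}
This is \cite[Proposition 1.3]{Sau}. It comes from a pointwise identity of volume forms, so it holds on each component, and the required property of the area metric is \cite[Theorem 1.4]{CMZ}. The numbers to be computed are
\[
a_g^\pm\coloneqq\int_{\PP\oH_{g,1}(2g-1)^+}\xi^{2g-1}-\int_{\PP\oH_{g,1}(2g-1)^-}\xi^{2g-1}.
\]
By \eqref{eq:lattice}, \eqref{eq:comparison} and summation by parts,
\begin{equation}\label{eq:abel}
(2\pi i)^{2g}a_g^\pm=\lim_{s\to0^+}s^{2g}\sum_{X\text{ square-tiled}}\frac{\eps(X)}{|\Aut(X)|}\,e^{-s\,{\rm Area}(X)}.
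\end{equation}

\subsection*{Statement of the main result}
Let $B_j$ be the Bernoulli numbers. In the notation of \cite{BPV}, put
\[
\cF^\pm(t)=1+\sum_{g\geq1}(2g-1)a_g^\pm t^{2g},\qquad
\cS^\pm(t)=\frac t2\coth\frac t2=\sum_{g\geq0}\frac{B_{2g}}{(2g)!}t^{2g},\qquad
\varpi(t)=\sum_{j\geq2}\frac{B_j}{j}t^j,
\]
and $b_g^\pm=-\frac{2^{g-1}}{2^{2g-1}-1}b_g$. Here $b_g=\int_{\oM_{g,1}}\psi_1^{2g-2}\lambda_g=\frac{2^{2g-1}-1}{2^{2g-1}}\frac{|B_{2g}|}{(2g)!}$ by \cite{FP}. For us $b_g^\pm$ is only a name for the number given by
\begin{equation}\label{eq:bg}
(2g-1)!\,(-1)^gb_g^\pm=2^{-g}\frac{B_{2g}}{2g}=[t^{2g}]\,\varpi(t/\sqrt2).
\end{equation}

\begin{theorem}[{Main Theorem, \cite[Theorem 0.1]{BPV}}]\label{thm:main}
For every $g\geq1$,
\begin{align}
\frac1{(2g)!}[t^{2g}]\,\cF^\pm(t)^{2g}&=2^{-g}[t^{2g}]\,\cS^\pm(t),\label{eq:main1}\\
[t^{2g}]\,\cF^\pm(t)&=\frac1{1-2g}[t^{2g}]\,e^{(1-2g)\varpi(t/\sqrt2)},\label{eq:main2}\\
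(2g-1)a_g^\pm&=\sum_{n=1}^g\frac{(1-2g)^{n-1}}{n!}\sum_{\substack{g_1+\dots+g_n=g\\ g_i\geq1}}\ \prod_{i=1}^n(2g_i-1)!\,(-1)^{g_i}b_{g_i}^\pm.\label{eq:main3}
\end{align}
\end{theorem}

We know of two earlier routes to these numbers. The proof in \cite{BPV} uses the cone of squares and the Segre--Chiodo correspondence of \cite{HPS}, double Hodge integrals, and a family of genus $0$ Hurwitz integrals. It needs \eqref{eq:comparison} only to interpret the answer as a volume. The other route, \cite[Corollary 6.11]{CMSZ}, computes volumes and, like ours, reaches $a_g^\pm$ through \eqref{eq:comparison}. It starts from the enumeration of torus covers by the representation theory of the Sergeev group \cite[Theorem 2]{EOP}. It then needs an explicit formula for the central characters of a cycle, and the asymptotics of their averages over strict partitions. Our proof uses neither the intersection theory of the first route nor the character theory of the second. Everything after \eqref{eq:arf} and \eqref{eq:abel} is proved below, except for Cayley's count of trees and Lagrange inversion.

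\subsection*{Outline of the proof}
A square-tiled surface is glued from horizontal cylinders, whose bottom and top lengths satisfy $L_i=L_i'$. We replace these equations by $L-L'=(n-1,-1,\dots,-1)$, where $n$ is the number of cylinders, and evaluate the resulting signed count in two ways. First, the gluing patterns that contribute are rooted trees of the original ones, and counting the trees produces the left-hand side of \eqref{eq:main1}. Second, the patterns with $n\geq2$ cancel, which reduces to a computation with $3$-cycles. The patterns with $n=1$ give the right-hand side of \eqref{eq:main1}.

The closest earlier work in method is Yakovlev's combinatorial proof \cite{Yak} of Sauvaget's unweighted formula. From it we take the cylinder decomposition, which goes back to \cite{Zor}, and the idea of moving off the locus $L=L'$ while keeping track of bridges. Encoding spin parity in a Clifford algebra is the idea of \cite{EOP}, and a formula for the Arf invariant in terms of inversions appears in \cite{DS}. The signed count of one-cylinder patterns is due to Delecroix \cite{Del}. The cancellation reflects Schur's theorem \cite{Sch} that two associate spin characters differ on a single cycle type, and the space on which we prove it is the one attached to the periodic circle in \cite{Gun}. We prove directly what we need of all these.

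\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:diagrams} introduces the gluing patterns, their signs, and the perturbed count.
\item Section \ref{sec:recursion} expresses the perturbed count in terms of the volumes.
\item Section \ref{sec:signed} evaluates the perturbed count.
\item Section \ref{sec:solve} deduces Theorem \ref{thm:main}.
\end{itemize}

\section{Diagrams}\label{sec:diagrams}

\subsection{Diagrams and their graphs}
Permutations are composed from right to left, and fixed points count as cycles. An \emph{ordered permutation} of a finite set $E$ is a list $A=(A_1,\dots,A_n)$ of the cycles of a permutation of $E$. We write $\sigma$ and $\sigma'$ for the permutations underlying $A$ and $A'$. Throughout, $k=2g-1$.

\begin{definition}
A \emph{diagram} with $n$ cylinders on $E$ is a pair $D=(A,A')$ of ordered permutations of $E$, with $n$ cycles each, such that $c=\sigma'\sigma^{-1}$ is a cycle of length $|E|$. Since $c$ is even, $|E|=2g-1$ for some $g$, called the \emph{genus} of $D$. We denote by $\cD_{g,n}$ the set of diagrams with $n$ cylinders on $\{1,\dots,k\}$.
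\end{definition}

We call $A_i$ the \emph{bottom} and $A'_i$ the \emph{top} of the $i$-th cylinder. For $\ell\in\RR^E$, their lengths are
\[
L_i=\sum_{x\in A_i}\ell_x,\qquad L'_i=\sum_{x\in A'_i}\ell_x.
\]
Let $\Gamma_D$ be the directed graph with vertices $1,\dots,n$ and edge set $E$, in which $x$ goes from $i$ to $j$ if $x\in A_i\cap A'_j$. Then $H_1(\Gamma_D,\RR)=\{\ell: L=L'\}$.

The group generated by $\sigma$ and $\sigma'$ is transitive. Hence the bipartite graph with vertices $A_i,A_j'$ and edge set $E$ is connected, and so
\begin{equation}\label{eq:onto}
\ell\mapsto(L,L')\ \text{ maps $\RR^E$ onto the hyperplane }\textstyle\sum L_i=\sum L_i'.
\end{equation}
It also follows that $n\leq g$, that $\Gamma_D$ is connected, and that $H_1(\Gamma_D,\ZZ)$ has rank $2g-n$.

\subsection{Diagrams with spin signs}
Let $\Cl(E)$ be the real algebra with generators $e_x$, $x\in E$, and relations $e_x^2=1$ and $e_xe_y=-e_ye_x$ for $x\neq y$. It has a basis of monomials, one for each subset of $E$ up to sign. Let $\langle\,,\rangle$ be the scalar product for which this basis is orthonormal. For a cycle $(x_1\cdots x_r)$, put
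\[
\gamma(x_1\cdots x_r)\coloneqq\text{the odd part of }(1+e_{x_1})\cdots(1+e_{x_r}).
\]
This does not depend on the starting point of the cycle, because rotating an odd number of factors is an even permutation. Set $\gamma(A)=\gamma(A_1)\cdots\gamma(A_n)$, and define
\begin{equation}\label{eq:eps}
\eps(D)\coloneqq2^{-g}(-2)^n\langle\gamma(A),\gamma(A')\rangle.
\end{equation}
The factors of $\gamma(A)$ anticommute, so renumbering the cylinders does not change $\eps(D)$.

To make \eqref{eq:eps} explicit, choose a starting point in each cycle. The words $A_1\cdots A_n$ and $A_1'\cdots A_n'$ then define two total orders on $E$. For $S\subset E$, let $\inv(S)$ be the number of pairs in $S$ on which they disagree. Then
\begin{equation}\label{eq:inv}
\langle\gamma(A),\gamma(A')\rangle=\sum_{S}(-1)^{\inv(S)},
\end{equation}
where $S$ runs over the subsets for which all $|S\cap A_i|$ and $|S\cap A'_i|$ are odd. Each such $S$ is an element of $H_1(\Gamma_D,\FF_2)$.

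\subsection{Square-tiled surfaces}
Take $D\in\cD_{g,n}$, a vector $\ell\in\ZZ_{>0}^k$ with $L=L'$, heights $h_i\in\ZZ_{>0}$ and twists in $\ZZ/L_i\ZZ$. Form horizontal cylinders with these circumferences, heights and twists. Divide the bottom and the top of the $i$-th cylinder into segments of lengths $\ell_x$, named from left to right by $A_i$ and $A_i'$ respectively, and glue segments with the same name. A counterclockwise turn of $2\pi$ about the left endpoint of the segment $x$ leads to the segment $c(x)$. So all endpoints become one cone point of angle $2\pi k$, and we obtain a square-tiled surface $X\in\cH_{g,1}(2g-1)$ of area $\sum h_iL_i$.

Cutting along the horizontal saddle connections inverts this construction. It is therefore a bijection onto the square-tiled surfaces with $n$ numbered horizontal cylinders and numbered horizontal saddle connections.

\begin{lemma}[Parity]\label{lem:parity}
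The surface $X$ satisfies $\eps(X)=\eps(D)$.
\end{lemma}

\begin{proof}
Varying the twists continuously does not change $\eps(X)$. We may thus assume that the $i$-th cylinder is a rectangle with bottom word $A_i$ and top word $A_i'$, whose vertical sides are identified. Its core curve $\alpha_i$ has $q(\alpha_i)=1$.

Lift $S\in H_1(\Gamma_D,\FF_2)$ to $z\in H_1(\Gamma_D,\ZZ)$. After adding a large even multiple of $\ell$, we have $z\geq0$. Mark $z_x$ points inside the segment $x$. Each rectangle has as many marked points on its bottom as on its top, and we join them in order by disjoint upward arcs, vertical near their ends. This gives a multicurve $\beta_S$ transverse to the horizontal direction. All its winding numbers vanish, so $q(\beta_S)$ is its number of components modulo $2$. The components are the cycles of the permutation which sends the $j$-th marked point in the bottom order to the $j$-th marked point in the top order. Modulo $2$, the number of cycles of a permutation is the number of points plus the number of inversions. Since $z$ reduces to $S$, we get
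\[
q(\beta_S)=|S|+\inv(S),\qquad\beta_S\cdot\alpha_i=|S\cap A_i|\pmod 2.
\]

The $2^{2g-n}\cdot2^n$ classes $\beta_S+\sum\eta_i\alpha_i$, with $\eta\in\FF_2^n$, are distinct. Indeed, intersecting with the horizontal saddle connections recovers $S$, and intersecting with the vertical sides recovers $\eta$; all these curves are closed because there is only one cone point. So these classes exhaust $H_1(C,\FF_2)$, and \eqref{eq:arf} gives
\[
2^g\eps(X)=\sum_{S\in H_1(\Gamma_D,\FF_2)}(-1)^{|S|+\inv(S)}\prod_{i=1}^n\Bigl(1-(-1)^{|S\cap A_i|}\Bigr).
\]
Only the sets $S$ of \eqref{eq:inv} contribute, and they have $|S|\equiv n\pmod2$. The right-hand side is therefore $(-2)^n\langle\gamma(A),\gamma(A')\rangle$.
\end{proof}

\subsection{Perturbed counts}
For $\delta\in\ZZ^n$ with $\sum\delta_i=0$, define
\begin{equation}\label{eq:W}
W_{g,n}(\delta)\coloneqq\lim_{s\to0^+}\frac{s^{2g}}{(k-1)!\,n!}\sum_{D\in\cD_{g,n}}\eps(D)\sum_{\substack{\ell\in\ZZ_{>0}^k\\ L-L'=\delta}}\ \prod_{i=1}^n\frac{L_i}{e^{sL_i}-1}.
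\end{equation}
To describe this limit, put $\phi(y)=y/(e^y-1)$ and
\[
I(D)\coloneqq\int_{\ell\in H_1(\Gamma_D,\RR),\ \ell\geq0}\ \prod_{i=1}^n\phi(L_i)\,d\ell,
\]
where $H_1(\Gamma_D,\ZZ)$ has covolume $1$. A \emph{bridge} of $D$ is an edge $b$ whose removal disconnects $\Gamma_D$. We write $\delta(b)$ for the sum of the $\delta_i$ over the vertices on the side from which $b$ starts.

\begin{lemma}\label{lem:limit}
The limit \eqref{eq:W} exists and equals $\frac1{(k-1)!\,n!}\sum\eps(D)I(D)$, summed over the $D\in\cD_{g,n}$ with $\delta(b)>0$ for every bridge $b$. It does not change if we omit the terms at which a fixed non-zero polynomial in $L_1,\dots,L_n$ vanishes.
\end{lemma}

\begin{proof}
Fix $D$. Since $\Gamma_D$ is connected, the integer solutions of $L-L'=\delta$ form a coset of $H_1(\Gamma_D,\ZZ)$. For a bridge $b$, the coordinate $\ell_b$ equals $\delta(b)$ on this coset, so the inner sum is empty unless all $\delta(b)$ are positive. Every other coordinate is a non-zero linear form on $H_1(\Gamma_D,\RR)$, and vanishes on a set of measure zero. Hence, if all $\delta(b)$ are positive, $s^{2g-n}\sum_\ell\prod\phi(sL_i)$ is a Riemann sum for $I(D)$. It converges because $\prod\phi(L_i)$ is continuous and $O(e^{-\sum\ell_x/2})$ for $\ell\geq0$.

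By \eqref{eq:onto}, a non-zero polynomial in $L$ does not vanish identically on the coset. It therefore has $O(R^{2g-n-1})$ zeros of norm at most $R$ there, and these contribute $O(s)$.
\end{proof}

We need only two values of $\delta$:
\[
w_{g,n}\coloneqq W_{g,n}(0),\qquad\widetilde w_{g,n}\coloneqq W_{g,n}(n-1,-1,\dots,-1).
\]
By Lemma \ref{lem:limit}, $w_{g,n}$ is a sum over the diagrams without bridges, and $\widetilde w_{g,n}$ is a sum over the diagrams whose bridges all point away from the vertex $1$.

Summing $e^{-sh_iL_i}$ over the height and the twist of a cylinder gives $L_i/(e^{sL_i}-1)$, and a surface with $n$ cylinders has $k!\,n!/|\Aut(X)|$ non-isomorphic numberings. So \eqref{eq:abel} and Lemma \ref{lem:parity} give
\begin{equation}\label{eq:a=w}
(2\pi i)^{2g}(2g-1)a_g^\pm=\sum_{n=1}^gw_{g,n}.
\end{equation}

\section{Volume recursion}\label{sec:recursion}

In this section we express the perturbed count through the unperturbed one. The variable $u$ records the number of cylinders.

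\begin{proposition}[Volume recursion]\label{prop:recursion}
For every $g\geq1$,
\[
\sum_{n\geq1}\widetilde w_{g,n}u^n=\frac1{2g}[t^{2g}]\Bigl(1+\sum_{h,n\geq1}w_{h,n}u^nt^{2h}\Bigr)^{2g}.
\]
\end{proposition}

The proof consists in cutting a diagram along its bridges.

\begin{lemma}\label{lem:bridge}
Erasing a bridge $b$ from the cycles of a diagram $D$ splits it into two diagrams $D_1$ and $D_2$, one for each side of $b$, with
\[
g=g_1+g_2,\qquad\eps(D)=\eps(D_1)\eps(D_2),\qquad I(D)=I(D_1)I(D_2).
\]
Conversely, let $D_1,D_2$ be diagrams on disjoint sets. Inserting a new element anywhere in a bottom of $D_1$ and anywhere in a top of $D_2$ gives a diagram in which this element is a bridge.
\end{lemma}

\begin{proof}
The coordinate $\ell_b$ vanishes on $H_1(\Gamma_D,\RR)$, while by \eqref{eq:onto} no $L_i$ or $L_i'$ does. So $b$ is fixed by neither $\sigma$ nor $\sigma'$, and no cycle disappears. The edges $x=\sigma(b)$ and $y=\sigma'(b)$ lie on opposite sides of $b$. Let $\sigma_j,\sigma_j'$ be the permutations induced on the two sides, and $c_j=\sigma_j'\sigma_j^{-1}$. Then $\sigma=(b\,x)\sigma_1\sigma_2$ and $\sigma'=(b\,y)\sigma_1'\sigma_2'$, so
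\[
c=(b\,y)\,c_1c_2\,(b\,x).
\]
The elements $b,x,y$ lie in three different cycles of $c_1c_2$, which the two transpositions merge into one. Thus $c$ is a single cycle if and only if $c_1$ and $c_2$ are. This proves that erasing and inserting both produce diagrams.

Counting edges gives $g=g_1+g_2$. The sets $S$ in \eqref{eq:inv} lie in $H_1(\Gamma_D,\FF_2)$, so they avoid $b$. After numbering the cylinders of $D_1$ first, we see that the sum \eqref{eq:inv} factors, and hence so does $\eps(D)$. Finally, $I(D)$ factors because $H_1(\Gamma_D,\ZZ)=H_1(\Gamma_{D_1},\ZZ)\oplus H_1(\Gamma_{D_2},\ZZ)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recursion}]
Let $D\in\cD_{g,n}$ have all its bridges pointing away from the vertex $1$. Erasing them leaves diagrams $D_1,\dots,D_m$ without bridges, where $D_1$ contains the vertex $1$. Say that $D_j$ has $n_j$ cylinders and $k_j=2g_j-1$ edges, so that $\sum k_j=2g-m$. The bridges form a tree on $\{1,\dots,m\}$ rooted at $1$, with exactly one bridge $b_j$ entering $D_j$ for each $j\geq2$.

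We claim that, given the $D_j$ and the names $b_j$, the number of ways to insert the bridges is
\begin{equation}\label{eq:insert}
\frac{(k-1)!}{(2g-m)!}\,k_1\cdots k_m.
\end{equation}
This is clear for $m=1$, so let $m\geq2$, and write $(y)_d=y(y+1)\cdots(y+d-1)$. There are $k_j$ places for $b_j$ in the tops of $D_j$. If $d_j$ given bridges leave $D_j$, they can be inserted in its bottoms in $(k_j)_{d_j}$ ways. By Cayley's formula for trees with given degrees and Vandermonde's identity, the total is
\[
k_2\cdots k_m\sum_{d_1+\dots+d_m=m-1}\binom{m-2}{d_1-1,d_2,\dots,d_m}\,k_1(k_1+1)_{d_1-1}\prod_{j\geq2}(k_j)_{d_j}
=k_1\cdots k_m\,(2g-m+1)_{m-2},
\]
which is \eqref{eq:insert}.

Now fix the partition of $\{1,\dots,n\}$ into the vertex sets of the $D_j$, and fix the genera $g_j$. There are $k!/\prod k_j!$ choices for the edge sets of the $D_j$ and the names $b_j$. Summing $\eps(D_j)I(D_j)$ over $D_j$ gives $(k_j-1)!\,n_j!\,w_{g_j,n_j}$. By Lemma \ref{lem:bridge} and \eqref{eq:insert}, these diagrams contribute
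\[
\frac{k!\,(k-1)!}{(2g-m)!}\prod_{j=1}^mn_j!\,w_{g_j,n_j}
\]
to $\sum\eps(D)I(D)$. This expression is symmetric in the $m$ parts, so we may sum over ordered partitions of $\{1,\dots,n\}$ and divide by $m!$. We obtain
\[
\widetilde w_{g,n}=\frac1{2g}\sum_{m\geq1}\binom{2g}m\sum_{\substack{g_1+\dots+g_m=g\\ n_1+\dots+n_m=n}}\ \prod_{j=1}^mw_{g_j,n_j}.\qedhere
\]
\end{proof}

\section{Signed counts}\label{sec:signed}

In this section we evaluate the perturbed count.

\begin{proposition}\label{prop:evaluation}
We have $\widetilde w_{g,1}=(2\pi i)^{2g}\,2^{-g}\dfrac{B_{2g}}{2g}$, and $\widetilde w_{g,n}=0$ for $n\geq2$.
\end{proposition}

\subsection{A multiplication rule}
Let $a\mapsto a^*$ be the anti-automorphism of $\Cl(E)$ which fixes the generators. Then $\langle a,b\rangle$ is the constant term of $ab^*$. For a cycle $c=(x_1\cdots x_r)$ of odd length in $E$, put
\[
\hat c\coloneqq\gamma(c)\,e_{x_r}\cdots e_{x_1}.
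\]
This is an even element with constant term $1$, independent of the starting point of $c$.

\begin{lemma}\label{lem:rule}
The element $\hat c$ is invertible, and $\hat c\,e_x=e_{c(x)}\hat c$ for all $x\in E$. If $A,A'$ are ordered permutations with $n,n'$ cycles and $\sigma'=c\sigma$, then
\[
\hat c\,\gamma(A)=\kappa\,\gamma(A')\quad\text{for some }\kappa\in\RR.
\]
If $c$ has length $|E|$, then $\kappa=2^{n'-1}\langle\gamma(A),\gamma(A')\rangle$. In particular, $\kappa=(-1)^n2^{g-1}\eps(D)$ for a diagram $D=(A,A')$.
\end{lemma}

\begin{proof}
For a cycle $(x_1\cdots x_r)$ of any length, the product $\Pi=(1+e_{x_1})\cdots(1+e_{x_r})$ satisfies $\Pi e_{x_r}=\Pi=e_{x_1}\Pi$. Taking even parts gives $\gamma(x_1\cdots x_r)e_{x_r}=e_{x_1}\gamma(x_1\cdots x_r)$, for any choice of starting point. Generators outside the cycle anticommute with $\gamma(x_1\cdots x_r)$. Hence
\[
\gamma(A)e_x=(-1)^{n-1}e_{\sigma(x)}\gamma(A),\qquad\hat c\,e_x=e_{c(x)}\hat c\qquad(x\in E).
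\]
An even element which commutes with every $e_x$ is a scalar, since an even monomial anticommutes with each of its factors. This applies to $\gamma(A)\gamma(A)^*$ and $\hat c\hat c^*$, which therefore equal $2^{|E|-n}$ and $2^{r-1}$. In particular, $\gamma(A)$, $\gamma(A')$ and $\hat c$ are invertible. As $n\equiv n'\pmod2$, it also applies to $\gamma(A')^{-1}\hat c\,\gamma(A)$, which is thus a scalar $\kappa\neq0$.

Let $r=|E|$. Multiplying each side of $\hat c\,\gamma(A)=\kappa\gamma(A')$ by its image under $*$ gives $2^{|E|-1}2^{|E|-n}=\kappa^22^{|E|-n'}$. Multiplying instead by $\gamma(A)^*$ on the right and taking constant terms gives $2^{|E|-n}=\kappa\langle\gamma(A),\gamma(A')\rangle$. Substituting the second equation into the first gives $\kappa$.
\end{proof}

\subsection{One cylinder}
Fix a $k$-cycle $c$ on $E=\{1,\dots,k\}$, and let $v=\sum e_x$, so that $vv^*=k$. The sum of $\gamma(\sigma)$ over all $k$-cycles $\sigma$ is invariant under permutations of the generators. It therefore contains no monomial of degree at least $2$, and equals $(k-1)!\,v$. Since $\hat c$ has constant term $1$,
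\[
\sum_\sigma\langle\hat c\,\gamma(\sigma),v\rangle=(k-1)!\,\langle\hat cv,v\rangle=k!.
\]
On the other hand, $\langle\gamma(A'),v\rangle$ is $k$ if $A'$ has one cycle, and $0$ otherwise. By Lemma \ref{lem:rule}, the left-hand side is therefore $-2^{g-1}k\sum\eps(D)$, summed over the $D\in\cD_{g,1}$ with the given $c$. There are $(k-1)!$ choices of $c$, so
\[
\sum_{D\in\cD_{g,1}}\eps(D)=-2^{1-g}(k-1)!^2.
\]
Every $D\in\cD_{g,1}$ has $I(D)=\int_0^\infty\frac{L^{k-1}}{(k-1)!}\phi(L)\,dL=k\,\zeta(2g)$. Hence
\[
\widetilde w_{g,1}=-2^{1-g}(2g-1)!\,\zeta(2g)=(2\pi i)^{2g}\,2^{-g}\frac{B_{2g}}{2g},
\]
which is the first assertion of Proposition \ref{prop:evaluation}.

\subsection{Several cylinders}
The signed number of diagrams with prescribed boundary lengths will turn out to be a matrix coefficient of an operator, which we now define.

Let $E=\{1,\dots,N\}$. Inside the algebra $\Cl(E)\otimes\RR[S_N]$, let $M$ be the span of the elements $[A]=\gamma(A)\otimes\sigma$. It is a direct sum of lines, one for each permutation. The group $S_N$ acts on this algebra, and on $M$, by renaming the elements of $E$. Let $\Lambda$ be the space of coinvariants of $M$. Two ordered permutations differ by a renaming exactly when they have the same list of cycle lengths, and exchanging two cycles changes the sign of $[A]$. So we can identify the class of $[A]$ with the monomial
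\[
\theta_\lambda=\theta_{\lambda_1}\cdots\theta_{\lambda_n},\qquad\lambda_i=|A_i|,
\]
in anticommuting variables $\theta_1,\theta_2,\dots$. The partitions of $N$ into distinct parts index a basis of $\Lambda$.

For odd $r\geq3$, let $T_r=\sum\hat c\otimes c$, summed over all $r$-cycles $c\in S_N$. By Lemma \ref{lem:rule}, left multiplication by $T_r$ preserves $M$. As $T_r$ is invariant under renaming, it acts on $\Lambda$. By the same lemma, conjugation by $\hat c\otimes c$ is the renaming by $c$. Hence $\hat c\otimes c$ commutes with $T_3$, and
\begin{equation}\label{eq:commute}
T_rT_3=T_3T_r.
\end{equation}

The scalar $\kappa$ in $(\hat c\otimes c)[A]=\kappa[A']$ can be computed after \emph{erasing all elements outside $c$}. Indeed, $\sigma$ and $\sigma'=c\sigma$ have the same cycles disjoint from $c$. We list these last, in the same order, and cancel their invertible factors. In the remaining identity $\hat c\,\gamma(A)=\kappa\gamma(A')$ we keep only the monomials in the generators $e_x$, $x\in c$. This is the same identity for the shortened cycles, which still satisfy $\sigma'=c\sigma$.

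\begin{lemma}\label{lem:T3}
We have $T_3\theta_\lambda=\bigl(\frac13\sum_i\lambda_i^3-N^2+\frac23N\bigr)\theta_\lambda$.
\end{lemma}

\begin{proof}
For $c=(123)$, Lemma \ref{lem:rule} gives
\[
\hat c\,\gamma(123)=2\gamma(132),\quad\hat c\,\gamma(132)=4e_1e_3e_2,\quad
\hat c\,\gamma(12)e_3=-2\gamma(13)e_2,\quad\hat c\,e_1e_2e_3=\gamma(123).
\]
We group the terms of $T_3[A]$ by the set of cycles of $A$ that the $3$-cycle meets, and move these cycles to the front.

\emph{One cycle, of length $a$.} Each triple of points supports two $3$-cycles. By the first identity, one of them replaces $\theta_a$ by $2\theta_a$. By the second, the other cuts the cycle into three arcs, and these terms add up to $\frac{4a}3\sum_{a_1+a_2+a_3=a}\theta_{a_1}\theta_{a_2}\theta_{a_3}=0$. So $\theta_a$ is multiplied by $2\binom a3$.

\emph{Two cycles, of lengths $a$ and $b$.} Suppose that the $3$-cycle has two points on the first cycle. Write it as $(123)$ with $3$ on the second cycle, and let $j$ be the number of steps of $\sigma$ from $2$ to $1$. Each $j$ with $0<j<a$ occurs $ab$ times. By the third identity, the resulting term is $-2\theta_{a+b-j}\theta_j$. Exchanging the roles of the two cycles costs a sign. So $\theta_a\theta_b$ is replaced by
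\[
-2ab\Bigl(\sum_{0<j<a}\theta_{a+b-j}\theta_j-\sum_{0<j<b}\theta_{a+b-j}\theta_j\Bigr)
=-2ab\sum_{\substack{0<j<a+b\\ j\neq a}}\theta_{a+b-j}\theta_j=-2ab\,\theta_a\theta_b,
\]
because the sum over all $0<j<a+b$ vanishes.

\emph{Three cycles.} The two $3$-cycles on a given triple both merge the three cycles into one. By the fourth identity they do so with opposite signs, and cancel.

The eigenvalue is thus $2\sum_i\binom{\lambda_i}3-2\sum_{i<j}\lambda_i\lambda_j$, which is the stated number.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $2\leq n\leq g$, and let $\lambda_1,\dots,\lambda_n,\lambda'_1,\dots,\lambda'_n$ be $2n$ distinct positive integers with $\sum\lambda_i=\sum\lambda_i'=N$ and $\sum\lambda_i^3\neq\sum\lambda_i'^3$. Then $\sum\eps(D)=0$, where the sum is over the pairs $(D,\ell)\in\cD_{g,n}\times\ZZ_{>0}^k$ with $L=\lambda$ and $L'=\lambda'$.
\end{lemma}

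\begin{proof}
By Lemma \ref{lem:T3}, the operator $T_3$ is diagonal, with different eigenvalues on $\theta_\lambda$ and $\theta_{\lambda'}$. By \eqref{eq:commute}, the coefficient of $\theta_{\lambda'}$ in $T_k\theta_\lambda$ is therefore zero.

Fix $A$ with $|A_i|=\lambda_i$. This coefficient is the sum of the scalars $\kappa$ over the $k$-cycles $c$ for which $c\sigma$ has cycles $A_1',\dots,A_n'$ of lengths $\lambda_1',\dots,\lambda_n'$. Such a $c$ meets every cycle of $A$ and $A'$, since $\lambda_i\neq\lambda_j'$ for all $i,j$. Name the elements of $c$ by $1,\dots,k$ in any of the $k!$ ways, and erase the other elements. This gives a diagram $D\in\cD_{g,n}$, and $\kappa=(-1)^n2^{g-1}\eps(D)$ by Lemma \ref{lem:rule}. Let $\ell_x$ be the number of steps of $\sigma$ from $x$ to the next element of $c$ that it reaches. This number is the same for $c\sigma$, so $L=\lambda$ and $L'=\lambda'$.

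Each pair $(D,\ell)$ arises exactly $\lambda_1\cdots\lambda_n$ times: to recover $c$ and the names, we choose the position in $A_i$ of one element of the $i$-th bottom of $D$, for every $i$. So the coefficient equals $(-1)^n2^{g-1}\frac{\lambda_1\cdots\lambda_n}{k!}\sum\eps(D)$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:evaluation}]
For $n>g$ there are no diagrams. Let $2\leq n\leq g$, and put $L'=L-\delta$ with $\delta=(n-1,-1,\dots,-1)$. No $\delta_i$ is zero, so $\sum L_i^3-\sum L_i'^3$ and the pairwise differences of $L_1,\dots,L_n,L_1',\dots,L_n'$ are non-zero polynomials in $L$. By Lemma \ref{lem:limit}, we may omit from \eqref{eq:W} the terms at which their product vanishes. For each remaining value of $L$, the terms cancel by Lemma \ref{lem:cancel}. Hence $\widetilde w_{g,n}=0$.
\end{proof}

\section{Solving the recursion}\label{sec:solve}

\begin{proof}[Proof of Theorem \ref{thm:main}]
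Let
\[
F(t)=1+\sum_{g,n\geq1}\frac{w_{g,n}}{(2\pi i)^{2g}}\,u^nt^{2g}.
\]
By \eqref{eq:a=w}, this series specializes to $\cF^\pm$ at $u=1$. Propositions \ref{prop:recursion} and \ref{prop:evaluation} give
\begin{equation}\label{eq:refined}
[t^{2g}]\,F(t)^{2g}=2^{-g}B_{2g}\,u.
\end{equation}
At $u=1$ this is \eqref{eq:main1}.

Let $y(t)$ be the power series with $y=tF(y)$. Lagrange inversion states that $[t^j]H(y)=\frac1j[t^{j-1}]H'F^j$ for every power series $H$ and every $j\geq1$. For $H=\log F$ it gives $[t^j]\log F(y)=\frac1j[t^j]F^j$. This vanishes for odd $j$, so $\log F(y)=u\,\varpi(t/\sqrt2)$ by \eqref{eq:refined}. For $H=F^{1-2g}$ and $j=2g$ it then gives
\begin{equation}\label{eq:inverted}
[t^{2g}]\,e^{(1-2g)u\,\varpi(t/\sqrt2)}=\frac{1-2g}{2g}[t^{2g-1}]\,F'(t)=(1-2g)[t^{2g}]\,F(t).
\end{equation}
At $u=1$ this is \eqref{eq:main2}. Expanding the exponential with the help of \eqref{eq:bg} gives \eqref{eq:main3}.
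\end{proof}

\begin{example}[Low genus]
We find $a_1^\pm=\frac1{24}$, $a_2^\pm=-\frac1{640}$ and $a_3^\pm=\frac{143}{580608}$. By \eqref{eq:comparison}, the even volume minus the odd volume is then $-\frac{\pi^2}3$, $-\frac{\pi^4}{120}$ and $\frac{\pi^6}{6720}-\frac{\pi^6}{2430}$ respectively, in agreement with the values in \cite{EMZ}.
\end{example}

\begin{remark}
Comparing coefficients of $u^n$ in \eqref{eq:inverted} shows that the $n$-th summand of \eqref{eq:main3} is $w_{g,n}/(2\pi i)^{2g}$. It is thus the contribution of the square-tiled surfaces with exactly $n$ horizontal cylinders. This is the spin analogue of \cite[Theorem 1.1]{Yak}. To our recollection, a conditional form of this refinement appears in Yakovlev's doctoral thesis. We have not been able to check that text, and we claim no priority for the statement.
\end{remark}

\end{document}
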